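\documentclass[journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Efficient Decoding of Reed-Muller Codes \\ from Random Errors Is All or Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

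\begin{abstract}
Reed-Muller codes achieve capacity on symmetric channels, but no polynomial-time algorithm is known to correct a constant fraction of random errors once the order grows faster than the square root of the number of variables.
This paper shows that the difficulty depends neither on the noise level nor on how much is asked of the decoder.
Suppose that noisy codewords of some linear order can be told apart from uniform strings, in polynomial time and with inverse-polynomial advantage, at one constant crossover probability, however small.
Then, for every crossover probability below $1/2$, Reed-Muller codes of some linear order can be decoded locally, and in almost linear time.
Thus, these codes are either efficiently decodable at every constant noise level or pseudorandom at every constant noise level.

The same reduction shows that any useful decoder for constant-rate Reed-Muller codes would learn polynomial maps of every fixed degree from one noisy linear measurement per point.
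If that problem is hard, then no efficient decoder improves noticeably on the raw channel output.
The main tool is a product construction that turns several very noisy codewords into one sparse error pattern that no decoder can resolve.
\end{abstract}

\begin{IEEEkeywords}
average-case complexity,
binary symmetric channel,
efficient decoding,
hardness amplification,
local decoding,
pseudorandomness,
Reed-Muller codes.
\end{IEEEkeywords}

\section{Introduction}
\label{section:introduction}

A capacity-achieving code is most useful when it comes with a fast decoder.
Kumar and Pfister~\cite{Kumar15} and, independently, Kudekar, Mondelli, \c{S}a\c{s}o\u{g}lu, and Urbanke proved that Reed-Muller codes achieve capacity on the binary erasure channel (BEC); see also the joint paper~\cite{Kudekar17}.
On that channel, Gaussian elimination implements the optimal decoder.
The result was later extended to all binary memoryless symmetric (BMS) channels, first for the bit error rate~\cite{Reeves24} and then for the block error rate~\cite{Abbe23}.
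The optimal scaling exponent on the BEC has also been established~\cite{Scaling26}.
None of these proofs gives an efficient decoder for the binary symmetric channel (BSC), and finding one is a central open problem about these codes~\cite{ASSY23}.

This article studies that problem for the codes $\RM(v,m)$ of length $N=2^m$ whose order $v$ is at least a constant multiple of $m$.
Every sequence with rates converging to a number in $(0,1)$ is of this kind.
Our main result, stated in full as Theorem~\ref{theorem:main}, implies the following.

\begin{theorem*}
Suppose that, for some $\rho>0$ and some $p\in(0,1/2)$, a polynomial-time algorithm distinguishes a random codeword of $\RM(\lceil\rho m\rceil,m)$ sent over the $\BSC(p)$ from a uniform string with advantage $N^{-O(1)}$.
Then, for every $\eta<1/2$ and every $\epsilon>0$, there is a $\rho'>0$ such that $\RM(\lceil\rho' m\rceil,m)$ can be decoded on the $\BSC(\eta)$ in time $N^{1+\epsilon}$ with vanishing block error probability.
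Each single bit can be decoded in time $N^{\epsilon}$.
\end{theorem*}

The hypothesis is very weak.
It holds if some efficient decoder for a constant-rate Reed-Muller code succeeds with probability $N^{-100}$ at crossover probability $10^{-100}$.
It also holds if some efficient decoder lowers the bit error rate from $p$ to $p-N^{-100}$.
The conclusion, in contrast, gives reliable decoding at crossover probability $0.4999$, at the cost of a constant factor in the order.

Current algorithms are far from either statement.
Reed's decoder~\cite{Reed54} and the recursive decoders of Dumer~\cite{Dumer04} correct only a vanishing fraction of errors at constant rate.
Saptharishi, Shpilka, and Volk~\cite{SSV17}, building on~\cite{ASW15}, correct a fraction $1/2-o(1)$ of random errors in polynomial time for orders $v=o(\sqrt m)$.
We know of no polynomial-time algorithm that handles a constant fraction of errors when $v/\sqrt m\to\infty$.
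Abbe, Sandon, and Sprumont~\cite{ASS26} obtain fast capacity-achieving decoders by passing to tensor products of Reed-Muller codes.
B{\l}asiok, Lou, Rosen, and Sudan~\cite{BLRS26} use Reed-Muller decoders to refute hardness conjectures for noisy XOR on expanders.
As far as we know, no earlier result transfers a decoder for these codes from a low constant noise level to a high one.

The reduction also applies to a problem with far fewer unknowns.
Let $g$ be a polynomial map of fixed degree $D$ from $\F_2^m$ to $\F_2^t$, and suppose that we see one noisy random linear measurement of $g(x)$ at each point $x$.
We show that the hypothesis above allows one to recover $g$ for every $D$, with $t$ proportional to $m/D$.
If this is impossible, then constant-rate Reed-Muller codes have no useful efficient decoder on any BSC.

We stress what is not proved.
We do not determine which side of the dichotomy holds.
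The reductions are unconditional, but the hardness statement rests on Conjecture~\ref{conjecture:learning}, which is not a standard assumption.
Also, the decoders that we construct are for codes of linear order and vanishing rate.

The central step rests on a simple obstruction.
If the errors are uniformly random on the support of a codeword, then no decoder can determine the bits in that support.
Given several very noisy codewords, we mark the positions where they all appear to vanish.
If the inputs are pure noise, then the marks form a sparse memoryless error pattern, on which the assumed algorithm works.
If the inputs are noisy codewords, then the marks are uniform on their common zero set.
That set is the support of a codeword of higher order, so the assumed algorithm must fail.
Its failure reveals that the inputs were not pure noise.

The other ingredients are known.
We pass from tests to predictors by Yao's hybrid argument~\cite{Yao82}, as in search-to-decision reductions for learning parity with noise (LPN)~\cite{BFKL93,AIK09}.
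We boost predictors by voting over subspaces through a point, as in local correction~\cite{Gemmell91} and the sunflower argument of~\cite{Abbe23}.
Proving hardness by switching to a mode in which information is lost is familiar from cryptography~\cite{PW08}.

Section~\ref{section:preliminaries} defines the channel model and relates tests, predictors, and decoders.
Section~\ref{section:amplification} contains the product construction and the main theorem.
Section~\ref{section:applications} derives the dichotomy and the conditional hardness result.
Sections~\ref{section:discussion} and~\ref{section:conclusion} discuss limitations and open problems.

\section{Preliminaries}
\label{section:preliminaries}

We identify $\RM(v,m)$ with the space of functions $\F_2^m\to\F_2$ of degree at most $v$.
We use three standard facts~\cite{MS77}.
Composition with an affine map does not increase the degree.
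The degree of a product is at most the sum of the degrees.
For $v<m$, the dual code has minimum distance $2^{v+1}$.

Notational convention:
\begin{itemize}
\item The reductions involve two blocklengths, $n=2^\ell$ and $N=2^m$, with $\ell\le m$.
\item For an array $a$ indexed by $\F_2^\ell$, we write $a_{\sim x}$ for the array without the entry at $x$.
\item $\Ber(p)$ is the law of a bit that equals $1$ with probability $p$. Bits are added in $\F_2$.
\item Algorithms are randomized, have random access to their input, and may toss coins of any rational bias. An algorithm is \emph{efficient} if its running time is polynomial in the blocklength.
\item Noise rates are rational, with descriptions of length polynomial in the number of variables. Sequences of orders and noise rates are efficiently computable.
\item A quantity is \emph{negligible} if it is $N^{-\omega(1)}$ in absolute value.
\end{itemize}

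We repeatedly use Hoeffding's inequality~\cite{Hoeffding63}.
A sum of $J$ independent variables, each confined to an interval of length $L$, exceeds its mean by at least $s$ with probability at most $\exp(-2s^2/(JL^2))$.
The same bound holds for the lower tail.

\subsection{Noisy Linear Measurements}

One model covers both the BSC and the learning problem.

\begin{definition}
\label{definition:model}
Let $t\geq1$, $0\le\eta<1/2$, and $g=(g_1,\dots,g_t)\in\RM(D,m)^t$.
A \emph{measurement array} for $g$ consists of pairs $O_x=(u_x,b_x)$, one for each $x\in\F_2^m$, with
\begin{align*}
  b_x=\ip{u_x}{g(x)}+e_x .
\end{align*}
Here, $u_x$ is uniform on $\F_2^t\setminus\{0\}$, $e_x$ is $\Ber(\eta)$, and all of these variables are independent.
We call $b_x$ the \emph{label} at $x$.
Let $\mc{P}_m(D,t,\eta)$ be the law of the array when $g$ is uniform.
Let $\mc{U}_m(t)$ be the law obtained by replacing all labels with independent uniform bits.
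\end{definition}

For $t=1$, we have $u_x=1$ for all $x$.
Thus, $\mc{P}_m(v,1,p)$ describes a uniform codeword of $\RM(v,m)$ sent over the $\BSC(p)$, and $\mc{U}_m(1)$ describes a uniform string.

\subsection{Tests and Predictors}

\begin{definition}
Consider the model $\mc{P}=\mc{P}_\ell(D,t,\eta)$, and let $\mc{U}=\mc{U}_\ell(t)$.
\begin{enumerate}[a)]
\item A \emph{test} is an algorithm $T$ that maps an array to a number in $[-1,1]$.
Its \emph{advantage} is $\E_{\mc{P}}[T]-\E_{\mc{U}}[T]$.
\item A \emph{predictor} is an algorithm $P$ that maps $O_{\sim0}$ and a nonzero $u\in\F_2^t$ to a number in $[-1,1]$.
Its \emph{correlation} is
\begin{align*}
  \E_{\mc{P}}\left[(-1)^{\ip{u}{g(0)}}P(O_{\sim0},u)\right],
\end{align*}
where $u$ is uniform and independent of the array and of $g$.
\end{enumerate}
\end{definition}

For $t=1$, a predictor estimates one code bit from the outputs at all other positions.
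It is thus an algorithmic counterpart of the extrinsic estimate that underlies the EXIT analysis in~\cite{Kumar15}.

\begin{proposition}
\label{proposition:test_predictor}
A test for $\mc{P}_\ell(D,t,\eta)$ with advantage $\alpha$ gives a predictor with correlation $\alpha/((1-2\eta)n)$ that calls the test once.
Conversely, a predictor with correlation $\beta$ gives a test with advantage $(1-2\eta)\beta$.
\end{proposition}
\begin{IEEEproof}
List the points of $\F_2^\ell$ as $x_1,\dots,x_n$.
Let $\mc{H}_i$ be obtained from $\mc{P}$ by replacing the labels at $x_{i+1},\dots,x_n$ with uniform bits.
Then, $\mc{H}_0=\mc{U}$ and $\mc{H}_n=\mc{P}$.

Write $(u,b)$ for the pair at $x_i$, and let $\sigma=(-1)^{\ip{u}{g(x_i)}}$.
Condition on $g$ and on the whole array except for $b$.
Under $\mc{H}_{i-1}$, the bit $b$ is uniform.
Under $\mc{H}_i$, its probability is $\frac12(1+(1-2\eta)\sigma(-1)^b)$.
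Hence,
\begin{align}
  \label{equation:hybrid}
  \E_{\mc{H}_i}[T]-\E_{\mc{H}_{i-1}}[T]=(1-2\eta)\,\E_{\mc{H}_{i-1}}\!\left[\sigma(-1)^bT\right].
\end{align}

Given $(O_{\sim0},u)$, the predictor chooses $i$ uniformly and translates the array by $x_i$.
The translated polynomial map is again uniform, and its value at $x_i$ is $g(0)$.
The predictor then replaces the labels at $x_{i+1},\dots,x_n$ with uniform bits and inserts $(u,b)$ at $x_i$, where $b$ is uniform.
It outputs $(-1)^bT$.
Averaging~\eqref{equation:hybrid} over $i$ gives the stated correlation.

For the converse, use the test $(-1)^{b_0}P(O_{\sim0},u_0)$.
\end{IEEEproof}

\subsection{Decoders}

The next proposition shows that even a very weak decoder yields a predictor or a test.

\begin{proposition}
\label{proposition:decoders}
Let a uniform codeword of $\RM(v,\ell)$ be sent over the $\BSC(p)$, where $0<p<1/2$.
\begin{enumerate}[a)]
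\item A decoder with average bit error probability at most $p-\xi$ gives a predictor for $\mc{P}_\ell(v,1,p)$ with correlation at least $2\xi$.
\item A decoder that returns the transmitted codeword with probability $\xi$ gives a test for $\mc{P}_\ell(v,1,p/2)$ with advantage at least $\xi-2\exp(-p^2n/128)$.
\end{enumerate}
In both cases, the decoder is called once and the additional work is polynomial in $n$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{appendix:decoders}.
\end{IEEEproof}

\section{Noise Amplification via Products of Codewords}
\label{section:amplification}

We first convert a predictor for high order and low noise into a predictor for lower order and high noise.
We then convert the second predictor into a local decoder.

\subsection{Ambiguous Error Patterns}

\begin{definition}
A random binary array $z$ indexed by $\F_2^\ell\setminus\{0\}$ is \emph{$v$-ambiguous} if it can be coupled with a random $c\in\RM(v,\ell)$ such that $c(0)=1$ and the pairs $(c,z)$ and $(c,z+c_{\sim0})$ have the same law.
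\end{definition}

\begin{lemma}
\label{lemma:ambiguous}
Let $P$ be a predictor for $\mc{P}_\ell(v,1,p)$ with correlation $\beta$.
Given $z$, draw $w$ uniformly from $\RM(v,\ell)$ and output
\begin{align*}
  B(z)=(-1)^{w(0)}P(w_{\sim0}+z).
\end{align*}
\begin{enumerate}[a)]
\item If the entries of $z$ are iid $\Ber(p)$, then $\E[B(z)]=\beta$.
\item If $z$ is $v$-ambiguous, then $\E[B(z)]=0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part a) is the definition of $\beta$.
For b), condition on $c$.
The word $w+c$ is uniform in $\RM(v,\ell)$ and independent of $z$, and $z+c_{\sim0}$ has the same law as $z$.
Therefore, $(w+c,z+c_{\sim0})$ and $(w,z)$ have the same law.
Passing from one pair to the other leaves the input of $P$ unchanged and flips the sign $(-1)^{w(0)}$.
So, the expectation equals its own negative.
\end{IEEEproof}

Part b) holds for every algorithm $P$, and it places no condition on $z$ outside the support of $c$.
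This is why the reduction needs no guarantee about $P$ on atypical errors.

For $0<p<1/2$ and $0\le\eta<1/2$, define
\begin{align}
  \label{equation:k}
  k(p,\eta)\triangleq\left\lceil\frac{2}{(1/2-\eta)^2}\right\rceil\left\lceil\log_2\frac1p\right\rceil .
\end{align}

\begin{lemma}
\label{lemma:marking}
Let $k=k(p,\eta)$.
There is a randomized map $\phi\colon\{0,1\}^k\to\{0,1\}$ with the following properties.
\begin{enumerate}[a)]
\item If the input bits are iid $\Ber(\eta)$, then the output is uniform.
\item If the input is uniform, then the output is $\Ber(p)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\gamma=1/2-\eta$, and call an input \emph{light} if its weight is at most $k(\eta+\gamma/2)$.
Let $q_1$ and $q_0$ be the probabilities of a light input in cases a) and b), respectively.
By Hoeffding's inequality, $1-q_1$ and $q_0$ are both at most $e^{-k\gamma^2/2}\le p$.
In particular, $q_1>1/2$.

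Let $\phi'$ output $1$ with probability $1/(2q_1)$ on light inputs, and output $0$ on all other inputs.
It satisfies a), and in case b) its mean is $p'=q_0/(2q_1)\le p$.
The map $\phi$ outputs a fresh uniform bit with probability $(p-p')/(1/2-p')$, and applies $\phi'$ otherwise.
\end{IEEEproof}

\subsection{The Product Reduction}

The following theorem is the key step.

\begin{theorem}
\label{theorem:product}
Let $t,D\geq1$ and $k=k(p,\eta)$ satisfy $ktD\le v\le\ell$.
A predictor for $\mc{P}_\ell(v,1,p)$ with correlation $\beta>0$ gives a predictor for $\mc{P}_\ell(D,t,\eta)$ with correlation at least $\beta/(4\ell n^2)$.
The new predictor calls the old one twice, and its additional work is polynomial in $n$.
\end{theorem}
\begin{IEEEproof}
Let $\mc{P}=\mc{P}_\ell(D,t,\eta)$ and $\mc{U}=\mc{U}_\ell(t)$.
Let $\mc{P}^0$ be the law of $O_{\sim0}$ under $\mc{P}$, conditioned on $g(0)=0$.
Let $\mc{U}^0$ be the law of $O_{\sim0}$ under $\mc{U}$.
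Both can be sampled efficiently, because the condition only sets the constant terms of $g$ to zero.

\emph{Step 1: Combining $k$ arrays.}
Given $k$ arrays indexed by $\F_2^\ell\setminus\{0\}$, with labels $b^1_x,\dots,b^k_x$, define
\begin{align*}
  z_x=\phi(b^1_x,\dots,b^k_x),
\end{align*}
using independent coins for each $x$.
Let $F=B(z)$, where $B$ is given by Lemma~\ref{lemma:ambiguous}.

Suppose that the arrays are independent with law $\mc{U}^0$.
By Lemma~\ref{lemma:marking}(b), the entries of $z$ are iid $\Ber(p)$, so $\E[F]=\beta$.

Suppose instead that they are independent with law $\mc{P}^0$, and let $g^1,\dots,g^k$ be their polynomial maps.
Define
\begin{align*}
  c(x)=\prod_{j=1}^k\prod_{i=1}^t\left(1+g^j_i(x)\right).
\end{align*}
Then, $c$ has degree at most $ktD\le v$, and $c(0)=1$.
Condition on $g^1,\dots,g^k$.
The bits $z_x$ are then independent.
If $c(x)=1$, then every $g^j(x)$ is zero, so the $k$ labels at $x$ are iid $\Ber(\eta)$.
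By Lemma~\ref{lemma:marking}(a), the bit $z_x$ is uniform at every such $x$.
Adding $c_{\sim0}$ therefore preserves the conditional law of $z$.
Thus, $z$ is $v$-ambiguous and $\E[F]=0$.

\emph{Step 2: Passing to one array.}
Define an algorithm $F_1$ on a single array as follows.
Choose $j\in\{1,\dots,k\}$ uniformly and put the input in position $j$.
Fill the earlier positions with samples from $\mc{P}^0$ and the later ones with samples from $\mc{U}^0$, and output $F$.
The sum over $j$ telescopes, and Step 1 gives
\begin{align}
  \label{equation:one_array}
  \E_{\mc{U}^0}[F_1]-\E_{\mc{P}^0}[F_1]=\beta/k .
\end{align}

\emph{Step 3: Removing the conditioning.}
We use the label at the origin to isolate the event $g(0)=0$.
Let
\begin{align*}
  \chi=(-1)^{b_0}+\frac{1-2\eta}{2^t-1},
\end{align*}
and note that $|\chi|\le2$.
For $a\ne0$, the average of $(-1)^{\ip{u}{a}}$ over nonzero $u$ is $-1/(2^t-1)$.
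Hence, under $\mc{P}$,
\begin{align}
  \label{equation:chi}
  \E[\chi\mid g]=
  \begin{cases}
    (1-2\eta)\,2^t/(2^t-1) & \text{if $g(0)=0$},\\
    0 & \text{otherwise}.
  \end{cases}
\end{align}
Draw a fresh array $O'$ from $\mc{U}^0$, and define the test
\begin{align*}
  T(O)=\tfrac14\,\chi\cdot\left(F_1(O')-F_1(O_{\sim0})\right)\in[-1,1].
\end{align*}
Under $\mc{U}$, the two factors are independent and the second has mean zero.
Under $\mc{P}$, they are independent given $g$, and $g(0)=0$ has probability $2^{-t}$.
By~\eqref{equation:one_array} and~\eqref{equation:chi}, the advantage of $T$ is
\begin{align*}
  \frac{(1-2\eta)\beta}{4k(2^t-1)} .
\end{align*}
Proposition~\ref{proposition:test_predictor} now gives a predictor with correlation $\beta/(4k(2^t-1)n)$.
Since $k\le\ell$ and $t\le\ell$, this is at least $\beta/(4\ell n^2)$.
\end{IEEEproof}

\subsection{From Predictors to Local Decoders}

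A correlation that is inverse polynomial in $n$ can be boosted inside a longer code.

\begin{lemma}
\label{lemma:local}
Let $P$ be a predictor for $\mc{P}_\ell(D,t,\eta)$ with correlation $\beta>0$.
Let $m\geq2\ell$ and $J\le2^{m-\ell}$.
There is an algorithm that, given $x\in\F_2^m$, an index $i$, and a measurement array for any $g\in\RM(D,m)^t$, returns $g_i(x)$ with error probability at most $\exp(-J\beta^2/2)$.
It calls $P$ exactly $J$ times, and its additional work per call is polynomial in $n$ and $m$.
\end{lemma}
\begin{IEEEproof}
Identify $\F_2^m$ with $\F_2^\ell\times\F_{2^{m-\ell}}$, and fix an injective linear map $\iota\colon\F_2^\ell\to\F_{2^{m-\ell}}$.
For $\lambda\in\F_{2^{m-\ell}}$, let $L_\lambda(y)=(y,\lambda\,\iota(y))$.
The images of these linear maps meet pairwise only at $0$.
We obtain one vote from each of $J$ distinct values of $\lambda$.

Fix $\lambda$, and let $f(y)=g(x+L_\lambda(y))$.
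Then, $f\in\RM(D,\ell)^t$ and $f(0)=g(x)$.
Draw a uniform invertible $t\times t$ matrix $M$ and, independently, a uniform $h\in\RM(D,\ell)^t$.
For each $y\ne0$, replace the pair $(u,b)$ found at $x+L_\lambda(y)$ with
\begin{align*}
  u'&=M^{-\mathrm{T}}u, & b'&=b+\ip{u'}{h(y)} .
\end{align*}
Since $\ip{u}{f(y)}=\ip{u'}{Mf(y)}$, the new array $O'_{\sim0}$ consists of measurements of $f'=Mf+h$, with the same error bits.

For every value of $M$, the map $f'$ is uniform, and the vectors $u'$ are uniform, nonzero, and independent of $f'$ and of each other.
So, $(f',O'_{\sim0})$ has exactly the law prescribed by $\mc{P}_\ell(D,t,\eta)$, and it is independent of $M$.
Let $u^*$ be the $i$-th column of $M^{-\mathrm{T}}$.
It is uniform, nonzero, and independent of $(f',O'_{\sim0})$, and
\begin{align*}
  \ip{u^*}{f'(0)}=g_i(x)+\ip{u^*}{h(0)} .
\end{align*}
Hence, the vote
\begin{align*}
  Z_\lambda=(-1)^{\ip{u^*}{h(0)}}P(O'_{\sim0},u^*)
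\end{align*}
has mean $(-1)^{g_i(x)}\beta$.

Different votes read disjoint parts of the array and use independent coins, so they are independent.
By Hoeffding's inequality, the sign of their sum differs from $(-1)^{g_i(x)}$ with probability at most $\exp(-J\beta^2/2)$.
\end{IEEEproof}

We can now prove the main result.
It allows the noise rates to vary with the blocklength, and it allows the assumed predictor to work only for some blocklengths.

\begin{theorem}
\label{theorem:main}
Let $C\in\mathbb{N}$ and $\mc{L}\subseteq\mathbb{N}$.
Suppose that a predictor for $\mc{P}_\ell(v_\ell,1,p_\ell)$ runs in time $n^C$ and has correlation at least $n^{-C}$ for all $\ell\in\mc{L}$.
Then, for every $\epsilon>0$, there are a $\delta\in(0,1)$ and an algorithm with the following property.

Let $m$ be sufficiently large, with $\ell=\lfloor\delta m\rfloor\in\mc{L}$.
Let $t,D\geq1$ and $\eta<1/2$ satisfy
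\begin{align}
  \label{equation:budget}
  k(p_\ell,\eta)\,tD\le v_\ell .
\end{align}
Given a measurement array with noise $\eta$ for any $g\in\RM(D,m)^t$, the algorithm computes any requested bit $g_i(x)$ in time $N^\epsilon$, with error probability at most $\exp(-N^\delta/4)$.
The constant $\delta$ depends only on $C$ and $\epsilon$.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{theorem:product}, there is a predictor for $\mc{P}_\ell(D,t,\eta)$ whose correlation is at least $n^{-C-3}$ for large $\ell$.
Apply Lemma~\ref{lemma:local} with $J=n^{2C+7}$.
This is allowed if $\delta\le1/(2C+8)$.
The error probability is at most $e^{-n/2}$, and $n\geq N^\delta/2$.
The running time is $n^{3C+O(1)}$ times a polynomial in $m$.
Since $n\le N^\delta$, this is at most $N^\epsilon$ for a small enough rational $\delta$ and all large $m$.
\end{IEEEproof}

Running the algorithm at every position recovers all of $g$, and a union bound shows that the block error probability vanishes.
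Since $\epsilon$ is arbitrary, the total time can be taken to be $N^{1+\epsilon}$.

\section{Applications}
\label{section:applications}

\subsection{Codes of Linear Order}

Call a sequence $\{\RM(v_m,m)\}$ \emph{pseudorandom at noise $p$} if every efficient test for $\mc{P}_m(v_m,1,p)$ has negligible advantage.
Say that it has \emph{linear order} if $\liminf v_m/m>0$.

\begin{theorem}
\label{theorem:dichotomy}
Exactly one of the following statements holds.
\begin{enumerate}[S1:]
\item Every sequence of linear order is pseudorandom at every constant noise $p\in(0,1/2)$.
\item For every $\eta<1/2$ and $\epsilon>0$, there are a $\rho>0$ and an algorithm that, for infinitely many $m$, decodes $\RM(\lceil\rho m\rceil,m)$ on the $\BSC(\eta)$ in time $N^{1+\epsilon}$ with block error probability $\exp(-N^{\Omega(1)})$.
\end{enumerate}
If some efficient test violates S1 with advantage $N^{-O(1)}$ for all large $m$, then S2 holds for all large $m$.
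\end{theorem}
\begin{IEEEproof}
Suppose that S1 fails for a sequence with $v_\ell\geq\rho_0\ell$ and a noise rate $p$.
After negating the test if necessary, it has advantage $n^{-O(1)}$ for all $\ell$ in an infinite set $\mc{L}$.
Proposition~\ref{proposition:test_predictor} gives the predictor required by Theorem~\ref{theorem:main}.

The number $k=k(p,\eta)$ is a constant.
Take $t=1$ and $D=\lceil\rho m\rceil$, where $\rho=\rho_0\delta/(2k)$.
Then,~\eqref{equation:budget} holds for large $m$.
Every large $\ell$ equals $\lfloor\delta m\rfloor$ for some $m$, so S2 follows.
If $\mc{L}$ contains all large integers, then the decoder works for all large $m$.

Conversely, a decoder as in S2 with $\eta=1/4$ gives, by Proposition~\ref{proposition:decoders}(b), a test that violates S1.
\end{IEEEproof}

The last sentence of Theorem~\ref{theorem:dichotomy}, together with the time per bit in Theorem~\ref{theorem:main}, is the theorem stated in Section~\ref{section:introduction}.

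\subsection{Codes of Constant Rate}

If the rate of $\RM(v_m,m)$ tends to $r\in(0,1)$, then $v_m=m/2+O(\sqrt m)$ by the central limit theorem.
So, the capacity-achieving sequences of~\cite{Kumar15} have linear order.

\begin{corollary}
\label{corollary:constant_rate}
Suppose that S1 holds.
Let $\{\RM(v_m,m)\}$ have rates tending to $r\in(0,1)$, and fix $p\in(0,1/2)$.
On the $\BSC(p)$, every efficient decoder has negligible probability of block success and has average bit error probability at least $p-N^{-\omega(1)}$.
\end{corollary}
\begin{IEEEproof}
Otherwise, Propositions~\ref{proposition:test_predictor} and~\ref{proposition:decoders} give an efficient test, at noise $p$ or $p/2$, whose advantage is not negligible.
\end{IEEEproof}

Thus, under S1, an efficient decoder does essentially no better than copying the channel output.
This holds even far below capacity, where optimal decoding succeeds with probability tending to one~\cite{Abbe23}.
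Equivalently, any noticeable coding gain by an efficient decoder at constant rate implies S2.

\subsection{Codes of Sublinear Order}

For constant $p\in(0,1/2)$, let $\theta_{\mathrm{test}}(p)$ be the supremum of those $\theta\le1$ for which $\mc{P}_m(\lceil m^\theta\rceil,1,p)$ has an efficient test with advantage $N^{-O(1)}$ for all large $m$.
For $\epsilon>0$, define $\theta_{\mathrm{dec}}(p,\epsilon)$ in the same way, but require a decoder that runs in time $N^{1+\epsilon}$ and has vanishing block error probability.

\begin{corollary}
\label{corollary:exponent}
There is a single constant $\theta^*\in[1/2,1]$ such that
\begin{align*}
  \theta_{\mathrm{test}}(p)=\theta_{\mathrm{dec}}(p,\epsilon)=\theta^*
\end{align*}
for all $p\in(0,1/2)$ and all $\epsilon>0$.
\end{corollary}
\begin{IEEEproof}
Let $\theta'<\theta$.
For constants $k$ and $\delta$, we have $k\lceil m^{\theta'}\rceil\le\lfloor\delta m\rfloor^\theta$ for all large $m$.
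So, Proposition~\ref{proposition:test_predictor} and Theorem~\ref{theorem:main} give $\theta_{\mathrm{dec}}(\eta,\epsilon)\geq\theta_{\mathrm{test}}(p)$ for all $p$, $\eta$, and $\epsilon$.
Proposition~\ref{proposition:decoders}(b) gives $\theta_{\mathrm{test}}(p/2)\geq\theta_{\mathrm{dec}}(p,\epsilon)$.
Together, these show that all the quantities are equal.
The bound $\theta^*\geq1/2$ follows from the decoder of~\cite{SSV17}, which corrects a fraction $1/2-o(1)$ of random errors in polynomial time for orders $o(\sqrt m)$.
\end{IEEEproof}

Theorem~\ref{theorem:main} also applies when the noise vanishes slowly.

\begin{corollary}
\label{corollary:vanishing}
Let $0<a<1$.
Suppose that a constant-rate sequence of Reed-Muller codes has an efficient decoder whose block success probability on the $\BSC(2^{-\lceil m^a\rceil})$ is $N^{-O(1)}$ for all large $m$.
Then, $\theta^*\geq1-a$.
\end{corollary}
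\begin{IEEEproof}
Propositions~\ref{proposition:decoders}(b) and~\ref{proposition:test_predictor} give a predictor with $v_\ell\geq\ell/3$ and $p_\ell=2^{-\lceil\ell^a\rceil-1}$.
By~\eqref{equation:k}, we have $k(p_\ell,1/4)=O(\ell^a)$.
So,~\eqref{equation:budget} holds with $t=1$ and some $D=\Omega(m^{1-a})$.
\end{IEEEproof}

For example, correcting $N/2^{m^{0.49}}$ random errors at constant rate would already break the $\sqrt m$ barrier at every constant noise level.

\subsection{Learning Polynomial Maps of Fixed Degree}

We now take $D$ fixed and $t$ large.
Recovering $g$ from $\mc{P}_m(D,t,\eta)$ is then an LPN problem with a structured matrix and only $O(tm^D)$ unknown bits.

\begin{theorem}
\label{theorem:learning}
Suppose that S1 fails.
Then, for every $\eta<1/2$, there are a $\rho>0$, an infinite set of values of $m$, and an efficient algorithm with the following property.
For these $m$ and all $t,D\geq1$ with $tD\le\rho m$, it recovers $g$ from $\mc{P}_m(D,t,\eta)$ with probability $1-o(1)$.
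\end{theorem}
\begin{IEEEproof}
Choose $\mc{L}$, $\delta$, $k$, and $\rho$ as in the proof of Theorem~\ref{theorem:dichotomy}.
The condition $tD\le\rho m$ implies~\eqref{equation:budget} for large $m$.
Apply Theorem~\ref{theorem:main} to all $tN$ bits $g_i(x)$.
\end{IEEEproof}

The point is that neither $\rho$ nor the exponent of the running time depends on $D$.
We conjecture that no such algorithm exists.

\begin{conjecture}
\label{conjecture:learning}
For every $\rho>0$, there is a fixed $D$ such that every algorithm running in time $2^{O(m)}$ recovers $g$ from $\mc{P}_m(D,\lfloor\rho m/D\rfloor,1/4)$ with probability less than $1/2$ for all large $m$.
\end{conjecture}

\begin{corollary}
\label{corollary:hardness}
If Conjecture~\ref{conjecture:learning} is true, then S1 holds.
In particular, Reed-Muller codes of constant rate then have no efficient decoder with a noticeable coding gain on any BSC.
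\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{theorem:learning} with Corollary~\ref{corollary:constant_rate}.
\end{IEEEproof}

\section{Discussion}
\label{section:discussion}

\subsection{Comparison with Earlier Boosting Arguments}

Abbe and Sandon~\cite{Abbe23} combine estimates from subspaces with a large common intersection, since the restricted codes must stay below capacity.
Lemma~\ref{lemma:local} is a simpler variant.
We can afford to lose a constant factor in the order, so our subspaces meet in a single point.
Search-to-decision reductions for LPN~\cite{BFKL93,AIK09} likewise turn tests into decoders, but they do not raise the noise rate that can be tolerated.

The step that raises the noise rate is Theorem~\ref{theorem:product}.
It uses the fact that a product of low-order codewords is a codeword of moderate order, which has no analogue for general linear codes.

\subsection{Conditions of Theorem~\ref{theorem:main}}

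The loss in~\eqref{equation:budget} is multiplicative.
For this reason, the theorem cannot turn a low-noise decoder at constant rate into a high-noise decoder at constant rate.
That would require a reduction that loses only $O(\sqrt m)$ in the order, and we have not found one.
In particular, S2 says nothing about efficient decoding up to capacity.

\subsection{Status of Conjecture~\ref{conjecture:learning}}

The evidence for the conjecture is limited.
By the dual distance of $\RM(D,m)$, any $2^{D+1}-1$ labels are independent and uniform, even given all the vectors $u_x$.
The general LPN algorithm of~\cite{BKW03} needs time $\exp(\Theta(m^{D+1}/\log m))$ in this dimension.

On the other hand, the problem does have algebraic structure.
Theorem~\ref{theorem:main} and the decoder of~\cite{SSV17} solve it efficiently whenever $tD=o(\sqrt m)$.
A heuristic dimension count suggests that error-locator methods might reach $t$ of order $m/D^2$.
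This is why the conjecture allows $D$ to depend on $\rho$.
We were not able to derive the conjecture, or S1, from LPN or any other standard assumption.

\subsection{Other Channels}

Let $W$ be a BMS channel with a finite output alphabet and rational transition probabilities.
If $W$ has positive capacity, then a hard decision turns it into a BSC with crossover probability below $1/2$.
So, the decoders in S2 also work on $W$.

If all transition probabilities of $W$ are positive, then $W$ is a degraded version of the $\BSC(p)$ for small $p$.
Indeed, one can follow the $\BSC(p)$ with the channel
\begin{align*}
  Q(y\mid x)=\frac{(1-p)W(y\mid x)-p\,W(y\mid x+1)}{1-2p},
\end{align*}
which is nonnegative for small $p$.
So, the statement about block decoding in Corollary~\ref{corollary:constant_rate} extends to $W$.

The BEC is excluded because some of its outputs are noiseless.
This is as it should be, since Reed-Muller codes are efficiently decodable up to capacity on that channel~\cite{Kumar15}.

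\section{Conclusion}
\label{section:conclusion}

For Reed-Muller codes of linear order, detecting a codeword under a tiny constant amount of noise is as hard as decoding one locally under noise close to $1/2$, up to a constant factor in the order.
The proof multiplies noisy codewords to create an error pattern that is uniform on the support of a codeword.
As a result, one exponent $\theta^*\in[1/2,1]$ governs efficient testing and decoding at all constant noise levels.
The same argument reduces a learning problem of fixed degree to decoding at constant rate.
Determining $\theta^*$, or proving S1 from a standard assumption, remains open.

\appendices
\section{Proof of Proposition~\ref{proposition:decoders}}
\label{appendix:decoders}

Let $X$ be the transmitted codeword, and let $Y=X+e$ be the received word.

For a), let $s_x(y)$ be the expectation of $(-1)^{\hat X_x}$ over the coins of the decoder, where $\hat X_x$ is its estimate of bit $x$ on input $y$.
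By assumption,
\begin{align*}
  \frac1n\sum_x\E\left[(-1)^{X_x}s_x(Y)\right]\geq1-2p+2\xi .
\end{align*}
Write $s_x(y)=A_x(y_{\sim x})+(-1)^{y_x}A'_x(y_{\sim x})$, and note that $|A'_x|\le1$.
Since $e_x$ is independent of $Y_{\sim x}$,
\begin{align*}
  \E\left[(-1)^{X_x+Y_x}A'_x(Y_{\sim x})\right]=(1-2p)\,\E[A'_x(Y_{\sim x})]\le1-2p .
\end{align*}
Hence, the average over $x$ of $\E[(-1)^{X_x}A_x(Y_{\sim x})]$ is at least $2\xi$.

The predictor chooses $x$ uniformly, translates its input by $x$, and inserts a uniform bit at position $x$.
It runs the decoder and outputs $(-1)^{\hat X_x}$.
Averaging over the inserted bit replaces $s_x$ with $A_x$, so the correlation is at least $2\xi$.

For b), let $p_0=p/2$ and $p_1=p/(2(1-p))$.
The sum of independent $\Ber(p_0)$ and $\Ber(p_1)$ bits is $\Ber(p)$.
Define
\begin{align*}
  \kappa=\tfrac12\,p_1(1-p_0-p)\geq p/16 .
\end{align*}
On input $y$, the test draws $e'$ with iid $\Ber(p_1)$ entries and runs the decoder on $y'=y+e'$.
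Let $\hat X$ be the result, and let $\hat e=y'+\hat X$.
The test outputs $1$ if the real-valued sum
\begin{align*}
  \Sigma=\sum_x\hat e_x\,(e'_x-p_1)
\end{align*}
is at least $\kappa n$, and it outputs $0$ otherwise.

If $y$ is uniform, then $y'$ is independent of $e'$, and so is $\hat e$.
Given $\hat e$, the terms of $\Sigma$ are independent, have mean zero, and lie in intervals of length $1$.
So, the test outputs $1$ with probability at most $e^{-2\kappa^2n}$.

Now, suppose that $y=X+e^0$, where $e^0$ has iid $\Ber(p_0)$ entries.
Then, $e=e^0+e'$ has iid $\Ber(p)$ entries, and $\hat e=e$ with probability $\xi$.
The variables $e_x(e'_x-p_1)$ are independent, lie in an interval of length $1$, and have mean $p_1(1-p_0)-p_1p=2\kappa$.
Their sum is less than $\kappa n$ with probability at most $e^{-2\kappa^2n}$.
So, the test outputs $1$ with probability at least $\xi-e^{-2\kappa^2n}$.
Since $2\kappa^2\geq p^2/128$, the stated advantage follows.

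\end{document}
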